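\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\jtl}{\mathrm{JT}_\lambda}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{The Smith Normal Form of a Matrix of Integer-Valued Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matrix $M(x)$ of integer-valued polynomials, such as a specialized
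Jacobi-Trudi matrix, has a Smith normal form over $\qq[x]$, and each
$M(n)$ has one over $\zz$. We show that a single pair of polynomial
matrices produces all of these forms at once. The reason is that the
ring $\Int(\zz)$ of integer-valued polynomials has the stacked bases
property, which answers a question of Brewer and Klingler. We also
classify matrices over $\Int(\zz)$ up to equivalence. For a
nonsingular matrix the invariants are the Smith normal forms of the
$M(n)$ and finitely many ideal classes of number fields.
\end{abstract}

\maketitle

\section{Introduction}

Two matrices $M,M'$ over a commutative ring $R$ are \emph{equivalent}
if $M'=PMQ$ with $P$ and $Q$ invertible over $R$. A \emph{Smith normal
form} (SNF) of $M$ is an equivalent diagonal matrix in which each
diagonal entry divides the next. It exists when $R$ is a principal
ideal domain (PID). See \cite{survey} for its role in combinatorics.

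Many matrices in enumeration have binomial coefficients in a parameter
$n$ as their entries. Our motivating example is the Jacobi-Trudi matrix
$\jtl=[h_{\lambda_i+j-i}]_{i,j=1}^t$ of a partition $\lambda$ with at
most $t$ parts. For a symmetric function $f$, let $\varphi f$ be the
polynomial in $x$ whose value at a positive integer $n$ is $f(1^n)$.
Thus $\varphi h_i=\binom{x+i-1}{i}$. Kuperberg \cite{kup} asked about
the cokernels of specialized Jacobi-Trudi matrices for fixed $n$.
Stanley \cite{stanley} found the SNF of $\varphi\jtl$ over $\qq[x]$,
and Gao, Xie and Yang \cite{gxy} treated Giambelli-type matrices. Over
$\qq[x]$, however, all integers other than $0$ are units, so the finite
groups obtained by fixing $n$ are lost. The ring that retains both
kinds of information is
$$ \Int(\zz)=\{f\in\qq[x] : f(\zz)\subseteq\zz\}. $$
In this paper we develop the theory of Smith normal form over this
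ring. More generally, for a domain $D$ with fraction field $K$, put
$\Int(D)=\{f\in K[x]: f(D)\subseteq D\}$.

The ring $\Int(\zz)$ is not Noetherian and has Krull dimension two. It
is a \emph{Pr\"ufer domain}: every nonzero finitely generated ideal is
invertible \cite[Ch.~VI]{cc}. Such an ideal need not be principal, as
$(2,x)$ shows, so an SNF cannot always exist. The correct substitute
goes back to Steinitz \cite{steinitz}. Call a finitely generated
projective module of rank one a \emph{line}. A \emph{Smith
decomposition} of a map $\phi\colon F\to G$ of rank $\rho$ consists of
decompositions into lines
$$ F=F_1\oplus\cdots\oplus F_s,\qquad G=G_1\oplus\cdots\oplus G_r $$
and invertible ideals $R\supseteq\fa_1\supseteq\cdots\supseteq\fa_\rho$
such that
\begin{equation}\label{eq:smith}
 \phi(F_i)=\fa_iG_i \ \ (i\le\rho),\qquad \phi(F_i)=0\ \ (i>\rho).
\end{equation}
We view an $r\times s$ matrix as a map $R^s\to R^r$. Then
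$\fa_1\cdots\fa_k$ is the ideal generated by the $k\times k$ minors, so
the \emph{invariant ideals} $\fa_i$ are unique. An SNF is the same
thing as a Smith decomposition into free lines.

If every matrix has a Smith decomposition, then every finitely
generated submodule of $R^r$ has the form $\bigoplus\fa_iG_i$. This is
the \emph{stacked bases} (or \emph{simultaneous bases}) \emph{property}.
It is known for Pr\"ufer domains of dimension one and for those of
finite character \cite{bk87,levy}. The ring $\Int(\zz)$ is of neither
kind. Brewer and Klingler \cite{bk91} proved the property for $\Int(D)$
when $D$ is a semilocal PID with finite residue fields, and left open
the case $D=\zz$. That question was later taken up by Chabert
\cite{chabert}, and we know of no earlier answer. Our main theorem
settles it.

\begin{thm}\label{thm1}
Let $D$ be a Dedekind domain with finite residue fields, and let $R$ be
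any ring with $\Int(D)\subseteq R\subseteq K(x)$. Then every matrix
over $R$ has a Smith decomposition. In particular, $\Int(\zz)$ has the
stacked bases property.
\end{thm}

This has a consequence that can be stated without modules. Let $D$ be
a PID. To \emph{normalize} a nonzero vector over $K$ is to rescale it
so that its entries lie in $D$ and have greatest common divisor $1$.

\begin{thm}\label{thm2}
For a PID $D$ that is not a field, the following are equivalent.
\begin{enumerate}
\item[(a)] The field $D/\pi D$ is finite for every prime $\pi$.
\item[(b)] For every matrix $M$ over $K[x]$ there are invertible
matrices $P,Q$ over $K[x]$ with the following properties. The product
$PMQ$ is an SNF over $K[x]$. For every $a\in D$, normalizing the rows
of $P(a)$ and the columns of $Q(a)$ gives matrices $P_a,Q_a$ that are
invertible over $D$. Whenever $M(a)$ has entries in $D$, the product
$P_aM(a)Q_a$ is an SNF of $M(a)$ over $D$.
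\end{enumerate}
\end{thm}

The Euclidean algorithm for quasi-polynomials \cite{cls} also treats
a parameter $n$, but its steps depend on the residue class of $n$. In
Theorem~\ref{thm2} the same $P$ and $Q$ serve for every $n$.

\begin{ex}\label{ex1}
For $\lambda=(2,2)$ we have
$$ \begin{bmatrix} 6 & x^2-3x-3\\ 1 & \frac{(x+1)(x-4)}{6}\end{bmatrix}
 \begin{bmatrix}\binom{x+1}{2}&\binom{x+2}{3}\\[2pt] x&\binom{x+1}{2}
 \end{bmatrix}
 \begin{bmatrix} -x&\frac{x^3+1}{2}\\ 2&-x^2\end{bmatrix}
 =\begin{bmatrix} x&0\\0&\frac{x(x^2-1)}{12}\end{bmatrix}. $$
The outer matrices $P$ and $Q$ have determinant $-1$. Set $x=n$. If
$3\mid n$, normalization divides the first row of $P$ by $3$ and
multiplies the second by $3$. If $2\mid n$, it divides the first column
of $Q$ by $2$ and multiplies the second by $2$. Hence the SNF over
$\zz$ has diagonal entries $n/g$ and $gn(n^2-1)/12$, where
$g=\gcd(n,6)$. Since $n/g$ is not a polynomial in $n$, even up to sign,
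this matrix has no SNF over $\Int(\zz)$.
\end{ex}

We can also decide when two matrices are equivalent. Let $M$ be a
nonsingular $r\times r$ matrix over $\Int(\zz)$, whose SNF over
$\qq[x]$ has diagonal $(\alpha_1,\dots,\alpha_r)$. For a monic
irreducible $f\in\qq[x]$ with root $\theta$, put
$$ \OO_f=\{g(\theta): g\in\Int(\zz)\}. $$
This is a Dedekind domain whose class group is a quotient of that of
the number field $\qq(\theta)$. For $1\le k<r$ and
$f\mid\alpha_{k+1}/\alpha_k$, let $\gamma_{k,f}(M)$ be the ideal class
of $G_1\otimes\cdots\otimes G_k\otimes\OO_f$, where the $G_i$ come from
a Smith decomposition of $M$. We will see that it does not depend on
the decomposition.

\begin{thm}\label{thm3}
Two nonsingular $r\times r$ matrices $M,M'$ are equivalent over
$\Int(\zz)$ if and only if
\begin{enumerate}
\item[(i)] $M(n)$ and $M'(n)$ are equivalent over $\zz$ for all large
$n$, and
\item[(ii)] $\gamma_{k,f}(M)=\gamma_{k,f}(M')$ for all $k$ and $f$.
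\end{enumerate}
For fixed $M$, every choice of the classes $\gamma_{k,f}$ is attained
by some $M'$ satisfying \textup{(i)}. If $\det M$ is a product of
linear factors over $\qq$, then \textup{(i)} alone is sufficient.
\end{thm}

In particular, $M$ has an SNF over $\Int(\zz)$ if and only if its
invariant ideals are principal and all its classes $\gamma_{k,f}$ are
trivial. Theorem~\ref{thm:class} below covers rectangular and singular
matrices. We return to $\jtl$ in Sections 4 and 5.

\section{Proof of the main theorem}

We use the following standard facts about a Pr\"ufer domain $R$
\cite[Ch.~III and V]{fs}. Its localizations at primes are valuation
rings. Two incomparable primes are comaximal. Every finitely generated
torsion-free module is projective. In particular, if $F$ is finitely
generated and projective, then its intersection with a one-dimensional
subspace of $F\otimes\operatorname{Frac}(R)$ is a line and a direct
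summand. Hence $F$ is a direct sum of lines.

Write $V(\fc)$ for the set of primes containing $\fc$. We will work
under the following hypothesis.

\medskip
(H) \emph{$R$ is a Pr\"ufer domain, and $T$ is a multiplicative set of
nonzero elements such that $T^{-1}R$ is a PID and every prime of $R$
that meets $T$ is maximal.}
\medskip

\begin{lem}\label{lem:patch}
Assume \textup{(H)}. Let $t\in T$ and $N\ge1$, and let $E$ be an
$R$-module. Suppose that $V(t)$ is covered by open subsets $W_i$ of
$\operatorname{Spec}R$, and choose $z_i\in E$ for each $i$. Then there
is a $z\in E$ such that every $\fm\in V(t)$ lies in some $W_i$ with
$z\equiv z_i \pmod{t^NE_\fm}$.
\end{lem}

\begin{proof}
The ring $R/t^NR$ is zero-dimensional, so its spectrum $V(t)$ is
compact and has a basis of open and closed sets. Partition it into
finitely many such sets $Z_j$, with $Z_j\subseteq W_{i(j)}$. Let
$e_j\in R$ lift the idempotent of $R/t^NR$ belonging to $Z_j$, and take
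$z=\sum_j e_jz_{i(j)}$.
\end{proof}

The next lemma is the key step. Its proof constructs a vector that
need not be unimodular. We only make its image unimodular after
inverting one element $t$, and we control its direction along $V(t)$.

\begin{lem}\label{lem:key}
Assume \textup{(H)}. Let $\phi\colon F\to G$ be a map of finitely
generated projective modules that is nonzero modulo every maximal
ideal. Then there is a line $L\subseteq F$ on which $\phi$ is a split
injection.
\end{lem}

\begin{proof}
Over the PID $T^{-1}R$ the map $\phi$ has an SNF with first entry $1$.
Clearing denominators, we find $v_0\in F$ and $\eta\in\Hom(G,R)$ such
that the functional $\omega=\eta\circ\phi$ satisfies
$$ \omega(v_0)=t\in T. $$

We first find a $z\in F$ such that, for all $\fm\in V(t)$,
\begin{equation}\label{eq:z}
 \phi(z)\notin\fm G\qquad\text{and}\qquad t^2\in\omega(z)R_\fm.
\end{equation}
For a single $\fm$, choose $z$ with $\phi(z)\notin\fm G$. The vector
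$z+tv_0$ has the same property, and $\omega(z+tv_0)-\omega(z)=t^2$. In
the valuation ring $R_\fm$ one of these two values of $\omega$ divides
the other, and therefore divides $t^2$. So one of the two vectors
satisfies \eqref{eq:z} at $\fm$. For a fixed vector, both conditions in
\eqref{eq:z} are open conditions on $\fm$. At a point of $V(t)$ they
are unaffected by changing the vector modulo $t^3F_\fm$. Thus
Lemma~\ref{lem:patch}, with $N=3$, gives the required $z$.

Now $t^2\in\omega(z)R+t^4R$, since this is true locally at every
maximal ideal. Write $t^2=c\,\omega(z)+t^4b$ with $b,c\in R$, and put
$$ v=cz+t^3b\,v_0,\qquad\text{so that}\qquad \omega(v)=t^2. $$
We claim that for every maximal ideal $\fm$ some scalar multiple $v'$
of $v$ lies in $F_\fm$ and has $\phi(v')\notin\fm G_\fm$.

If $t\notin\fm$, take $v'=v$, since $\eta(\phi(v))=t^2$ is a unit in
$R_\fm$. If $t\in\fm$, then $c\,\omega(z)=t^2(1-t^2b)$ shows that $c$
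is nonzero and divides $t^2$ in $R_\fm$. Therefore
$$ v'=v/c=z+(t^3/c)\,b\,v_0 $$
lies in $F_\fm$ and is congruent to $z$ modulo $\fm F_\fm$. The claim
now follows from \eqref{eq:z}.

Let $L=F\cap\operatorname{Frac}(R)v$, which is a line. At each maximal
ideal $\fm$ the vector $v'$ generates $L_\fm$, and $\phi(v')$ is part
of a basis of $G_\fm$. So $\phi|_L$ is injective and its cokernel is
finitely presented and locally free. Hence $\phi|_L$ splits.
\end{proof}

The passage from a statement such as Lemma~\ref{lem:key} to stacked
bases is known \cite{bk87,bku}. We include it for completeness.

\begin{thm}\label{thm:H}
Under \textup{(H)}, every map $\phi\colon F\to G$ of finitely generated
projective modules has a Smith decomposition.
\end{thm}

\begin{proof}
We use induction on the rank of $\phi$, the case $\phi=0$ being clear.
Let $\fa_1$ be the ideal generated by all $\eta(\phi(v))$ with $v\in F$
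and $\eta\in\Hom(G,R)$. It is nonzero and finitely generated, hence
invertible. We may regard $\phi$ as a map $F\to\fa_1G$, and this map is
nonzero modulo every maximal ideal. By Lemma~\ref{lem:key} there is a
line $F_1\subseteq F$, mapped injectively, with
$\fa_1G=\phi(F_1)\oplus H$ for some $H$. Put
$$ F'=\phi^{-1}(H),\qquad G_1=\fa_1^{-1}\phi(F_1),\qquad
   G'=\fa_1^{-1}H. $$
Then $F=F_1\oplus F'$, $G=G_1\oplus G'$, $\phi(F_1)=\fa_1G_1$, and
$\phi(F')\subseteq\fa_1G'$. The last inclusion shows that the ideals in
a Smith decomposition of $F'\to G'$ are contained in $\fa_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
First let $R=\Int(D)$ and $T=D\setminus\{0\}$. The ring $R$ is Pr\"ufer
\cite[Ch.~VI]{cc}, and $T^{-1}R=K[x]$. A prime $\fm$ meeting $T$
contains a maximal ideal $\fp$ of $D$. Let $N=|D/\fp|$. For $f\in R$
we have $\fp^{-1}(f^N-f)\subseteq R$, so $f^N-f\in\fp R\subseteq\fm$.
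The domain $R/\fm$ therefore has at most $N$ elements, and is a field.
Thus (H) holds and Theorem~\ref{thm:H} applies.

Now let $M$ be a matrix over a ring $R'$ with
$R\subseteq R'\subseteq K(x)$. Choose $c\neq0$ in $R$ so that $cM$ has
entries in $R$. Extending a Smith decomposition of $cM$ to $R'$ gives
one of $M$, with ideals $c^{-1}\fa_iR'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Assume (a). After multiplying $M$ by a nonzero element of $D$, we may
suppose that its entries lie in $R=\Int(D)$. Take a Smith
decomposition. Choose generators $v_j$ of $K[x]F_j$ and $u_i$ of
$K[x]G_i$. Let $Q$ have columns $v_j$, let $U$ have columns $u_i$, and
put $P=U^{-1}$. By \eqref{eq:smith}, $PMQ$ is an SNF over $K[x]$.

Evaluation at $a\in D$ is a surjective homomorphism $R\to D$. It
carries our decomposition to a Smith decomposition of $M(a)$ over $D$,
in which some of the ideals $\fa_i(a)$ may have become zero. In
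particular $D^s=\bigoplus_jF_j(a)$. The rank one summand $F_j(a)$ lies
in $Kv_j(a)$, so it is generated by the normalization of $v_j(a)$.
Hence $Q_a$ is invertible over $D$. For the same reason, normalizing
the columns of $U(a)$ gives a matrix $U_a$ invertible over $D$. The
rows of $U_a^{-1}$ are normalizations of the rows of $P(a)$, so we may
take $P_a=U_a^{-1}$. Then $P_aM(a)Q_a$ is diagonal, and its $i$th entry
generates $\fa_i(a)$ for $i\le\rho$. This proves (b).

Conversely, suppose that $D/\pi D$ is infinite and that (b) holds for
the $1\times2$ matrix $M=[\,\pi\ \ x\,]$. The first column $v$ of $Q$
satisfies $Mv=c$ for a constant $c\neq0$. Rescale $v$ so that the
coefficients of its entries lie in $D$ and are not all divisible by
$\pi$. Setting $x=0$ shows that $\pi\mid c$. Since $D/\pi D$ is
infinite, there is an $a\in D$ with $\pi\nmid a$ and
$v(a)\not\equiv0\pmod\pi$. The normalization of $v(a)$ is $v(a)/g$ with
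$\pi\nmid g$. By (b) the first invariant factor of $M(a)$ is $c/g$,
which is divisible by $\pi$. This contradicts $\gcd(\pi,a)=1$.
\end{proof}

\section{Equivalence of matrices}

We continue to assume (H). Write tensor products of lines as products,
and let $\Pic(R)$ be the group of isomorphism classes of lines. A line
$L$ is \emph{trivial modulo} an ideal $\fb$ if $L/\fb L\cong R/\fb$.

Let $M$ be an $r\times s$ matrix of rank $\rho$, with a Smith
decomposition \eqref{eq:smith}. Put $\fb_k=\fa_{k+1}\fa_k^{-1}$ for
$k<\rho$, and $\fb_\rho=0$. For $1\le k\le\rho$ let
$$ \gamma_k(M)\in\Pic(R/\fb_k) $$
be the class of $G_1\cdots G_k$. These are analogues of Steinitz's
column class \cite{steinitz}.

To see that $\gamma_k(M)$ is well defined, put $\fd_k=\fa_1\cdots\fa_k$.
The image of the exterior power $\bigwedge^kM$ is the direct sum of the
modules $\prod_{i\in I}\fa_iG_i$, over the $k$-subsets $I$ of
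$\{1,\dots,\rho\}$. If $I\neq\{1,\dots,k\}$, then
$\prod_{i\in I}\fa_i\subseteq\fd_k\fb_k$. So the image of
$\fd_k^{-1}\operatorname{im}\bigwedge^kM$ in
$(\bigwedge^kR^r)\otimes R/\fb_k$ is $G_1\cdots G_k\otimes R/\fb_k$.
Hence $\gamma_k(M)$ depends only on the equivalence class of $M$.

\begin{thm}\label{thm:class}
Under \textup{(H)}, two matrices of the same size are equivalent if and
only if they have the same rank, the same ideals $\fa_k$, and the same
classes $\gamma_k$.
\end{thm}

The proof rests on an exchange lemma.

\begin{lem}\label{lem:exch}
Let $\fb\subseteq R$ be an invertible ideal. Let $G,G',L$ be lines,
with $L$ trivial modulo $\fb$. Then there are lines $H\cong GL$ and
$H'\cong G'L^{-1}$ such that
$$ G\oplus G'=H\oplus H',\qquad G\oplus\fb G'=H\oplus\fb H'. $$
\end{lem}

\begin{proof}
Consider the lines $A=\Hom(GL,G)\cong L^{-1}$ and $B=\Hom(GL,\fb G')$.
As $T^{-1}R$ is a PID, there are $\tau\in B$ and $t\in T$ such that
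$\tau$ generates $B$ at every prime outside $V(t)$.

Choose $\sigma_0\in A$ generating $A/\fb A$. For each $\fm\in V(t)$
there is a $\beta\in\fb A$ such that $\sigma_0+\beta$ generates
$A_\fm$. Indeed, if $\beta=0$ does not work, then
$\fb\not\subseteq\fm$, and any $\beta\in\fb A$ generating $A_\fm$ will
do. Apply Lemma~\ref{lem:patch} with $E=\fb A$ and $N=1$. We obtain a
$\sigma\in\sigma_0+\fb A$ that generates $A$ at every point of
$V(t)\cup V(\fb)$.

The map $(\sigma,\tau)\colon GL\to G\oplus G'$ has image $H$ contained
in $G\oplus\fb G'$. At a point of $V(t)\cup V(\fb)$ its first component
is an isomorphism. At any other point its second component is an
isomorphism onto $G'$. So the map is a split injection. Let $H'$ be a
complement to $H$. Taking second exterior powers gives
$H'\cong G'L^{-1}$. Finally, $G\oplus\fb G'=H\oplus H''$ for a
submodule $H''\subseteq H'$ with $H'/H''\cong G'/\fb G'$. Comparing
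annihilators gives $H''=\fb H'$.
\end{proof}

The case $\fb=R$ shows that a finitely generated projective module is
determined by its rank and its top exterior power. We refer to this as
the \emph{Steinitz property}.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Only sufficiency remains. Take Smith decompositions of $M$ and $M'$,
with lines $F_i,G_i$ and $F_i',G_i'$. We alter the first so that
$G_i\cong G_i'$ for all $i\le\rho$.

Suppose that this holds for $i<k$, where $k<\rho$. Since
$\gamma_k(M)=\gamma_k(M')$, the line $L=G_k'G_k^{-1}$ is trivial modulo
$\fb_k$. Lemma~\ref{lem:exch} gives $G_k\oplus G_{k+1}=H\oplus H'$ with
$H\cong G_k'$ and
$$ M(F_k\oplus F_{k+1})=\fa_k(G_k\oplus\fb_kG_{k+1})
   =\fa_kH\oplus\fa_{k+1}H'. $$
Replace $G_k,G_{k+1}$ by $H,H'$. Replace $F_k,F_{k+1}$ by the preimages
of $\fa_kH$ and $\fa_{k+1}H'$ in $F_k\oplus F_{k+1}$, on which $M$ is
injective. This is again a Smith decomposition, and now
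$G_k\cong G_k'$. After all these steps, the equality
$\gamma_\rho(M)=\gamma_\rho(M')$ in $\Pic(R)$ gives
$G_\rho\cong G_\rho'$.

For $i\le\rho$, an isomorphism $G_i\to G_i'$ induces an isomorphism
$F_i\to F_i'$ compatible with $M$ and $M'$. The modules
$\bigoplus_{i>\rho}G_i$ and $\bigoplus_{i>\rho}G_i'$ have equal ranks
and isomorphic top exterior powers, so they are isomorphic by the
Steinitz property. The same holds for the remaining $F_i$ and $F_i'$.
Together these isomorphisms give an equivalence of $M$ with $M'$.
\end{proof}

It remains to make the classes $\gamma_k$ concrete. A nonzero ideal
$\fb$ is contained in only finitely many primes disjoint from $T$,
since $T^{-1}R$ is a PID.

\begin{lem}\label{lem:pic}
Let $\fb\subseteq R$ be an invertible ideal, and let
$\fP_1,\dots,\fP_m$ be the primes that contain $\fb$ and are disjoint
from $T$.
\begin{enumerate}
\item[(a)] A line is trivial modulo $\fb$ if and only if it is trivial
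modulo each $\fP_j$.
\item[(b)] The map $\Pic(R)\to\prod_j\Pic(R/\fP_j)$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
The $\fP_j$ are pairwise incomparable, hence comaximal.

(a) One direction is clear. For the other, let $L$ be trivial modulo
each $\fP_j$. By the Chinese remainder theorem there is a $\sigma\in L$
generating every $L/\fP_jL$. Consider the finitely generated ideal
$\fc=\fb+\sigma L^{-1}$. The set $Z=V(\fc)$ consists of the points of
$V(\fb)$ at which $\sigma$ fails to generate $L$, and no point of $Z$
contains any $\fP_j$. In particular $\fc$ lies in no prime disjoint
from $T$, so it contains some $t\in T$.

Let $\fm\in Z$. A prime between $\fb$ and $\fm$ is not one of the
$\fP_j$, so it meets $T$, is maximal, and equals $\fm$. Thus $\fm$ is
minimal over $\fb$. Since $\fc$ is finitely generated, we have
$u\fc^N\subseteq\fb$ for some $N$ and some $u\notin\fm$. It follows
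that $Z$ is open as well as closed in $V(\fb)$. Let $e\in R$ lift the
idempotent of $R/\fb$ supported on $Z$. By Lemma~\ref{lem:patch}, some
$\sigma'\in L$ generates $L$ at every point of $V(t)\supseteq Z$. Then
$e\sigma'+(1-e)\sigma$ generates $L/\fb L$.

(b) Represent a class in $\Pic(R/\fP_1)$ by an invertible ideal, and
lift its generators to $R$. Adjoin an element of $\fP_1$ that is
congruent to $1$ modulo the other $\fP_j$. These elements generate an
invertible ideal $\fc$ of $R$. The line $\fc/\fP_j\fc$ maps onto the
image of $\fc$ in $R/\fP_j$, and a surjection of lines is an
isomorphism. So $\fc$ has the given class for $j=1$ and is trivial for
$j\neq 1$. The other factors are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $R=\Int(\zz)$ and $T=\zz\setminus\{0\}$. The nonzero primes
disjoint from $T$ are the ideals $\fP_f=R\cap f\qq[x]$, and
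$R/\fP_f=\OO_f$. This quotient is a Pr\"ufer domain, hence integrally
closed. It therefore lies between the ring of integers of
$\qq(\theta)$ and $\qq(\theta)$ itself, which justifies the description
of $\OO_f$ in Section~1. The prime $\fP_f$ contains $\fb_k$ exactly
when $f\mid\alpha_{k+1}/\alpha_k$. By Lemma~\ref{lem:pic}(a), for $k<r$
the class $\gamma_k$ determines and is determined by the classes
$\gamma_{k,f}$. The class $\gamma_r$ is always trivial.

Next, (i) implies that $M$ and $M'$ have the same invariant ideals.
This is the strong Skolem property of $\Int(\zz)$ \cite[Ch.~VII]{cc},
and the argument is short. Let $\fd$ and $\fd'$ be the ideals of
$k\times k$ minors of $M$ and $M'$, so that $\fd(n)=\fd'(n)$ for large
$n$. If $g\in\fd'$ and $h\in\fd^{-1}$, then the rational function $gh$
takes integer values at all large $n$, so $gh\in R$. Hence
$\fd'\subseteq\fd$, and equality follows by symmetry. The first
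assertion now follows from Theorem~\ref{thm:class}.

Given any classes $\gamma_{k,f}$, Lemma~\ref{lem:pic}(b) provides lines
$L_1,\dots,L_{r-1}$ such that $L_k$ restricts to the classes with index
$k$. Put $L_0=L_r=R$ and $G_k=L_kL_{k-1}^{-1}$. Since
$\fa_1\cdots\fa_r=(\det M)$ is principal, the Steinitz property shows
that $\bigoplus\fa_kG_k$ and $\bigoplus G_k$ are both free. The
inclusion of the first in the second is the required $M'$.

Finally, if $f$ is linear then $\OO_f=\zz$, whose class group is
trivial.
\end{proof}

\begin{ex}
Condition (ii) cannot be dropped. Let
$$ M=\begin{bmatrix}x&2\\-3&x-1\end{bmatrix},\qquad f=\det M=x^2-x+6. $$
The entries generate the unit ideal, so $M(n)$ has SNF
$\operatorname{diag}(1,f(n))$ for every $n$. The class
$\gamma_{1,f}(M)$ is that of the column space of $M(\theta)$, and
projection to the first coordinate identifies this space with the ideal
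$(2,\theta)$. This ideal is not principal in the ring of integers
$\zz[\theta]$ of $\qq(\sqrt{-23})$, because $a^2+ab+6b^2=2$ has no
integer solution. At a split prime, $\theta$ becomes an element of
$\zz_p$, so all elements of $\OO_f$ are integral there. The remaining
primes are inert or equal to $(\sqrt{-23})$, and are principal. Hence
$\OO_f$ has the same class group as $\zz[\theta]$, and
$\gamma_{1,f}(M)$ is nontrivial. So $M$ has no SNF over $\Int(\zz)$.
\end{ex}

\section{The Jacobi-Trudi matrix}

Let $R=\Int(\zz)$. Write $\lambda=(A\mid B)$ in Frobenius notation,
where $A$ and $B$ are the sets of arm and leg lengths of the diagonal
squares. Put $d=|A|=|B|$. For $0\le k\le d$ let $\fd_k$ be the ideal of
$R$ generated by the polynomials
$$ \varphi s_{(A'\mid B')},\qquad A'\subseteq A,\quad B'\subseteq B,
   \quad |A'|=|B'|=k. $$
Let $D_j$ be the hook of the square $(j,j)$, taken to be empty for
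$j>d$, and let $c(u)$ denote the content of a square $u$. Stanley's
theorem \cite[Thm.~1.1]{stanley} says that the SNF of $\varphi\jtl$
over $\qq[x]$ has diagonal entries
\begin{equation}\label{eq:stanley}
 \prod_{u\in D_{t-i+1}}(x+c(u)),\qquad 1\le i\le t.
\end{equation}
It lifts to $\Int(\zz)$ as follows.

\begin{thm}\label{thm:jt}
\begin{enumerate}
\item[(a)] The cokernel of $\varphi\jtl$ over $R$ is isomorphic to
$\bigoplus_{k=1}^dR/(\fd_k\fd_{k-1}^{-1})$.
\item[(b)] There are invertible matrices $P,Q$ over $\qq[x]$ that bring
$\varphi\jtl$ to the form \eqref{eq:stanley}, and whose normalizations
$P_n,Q_n$ bring $(\varphi\jtl)(n)$ to SNF over $\zz$ for every integer
$n$.
\item[(c)] If a $t\times t$ matrix over $R$ has the same cokernel over
$\zz$ as $\varphi\jtl$ at every large $n$, then it is equivalent to
$\varphi\jtl$ over $R$.
\end{enumerate}
\end{thm}

\begin{proof}
We follow the proof of Giambelli's formula in
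\cite[Ch.~I, \S3, Ex.~9]{mac}. For $a\in\zz$ and $b\ge0$ put
$$ s_{(a\mid b)}=\sum_{j=0}^b(-1)^jh_{a+1+j}e_{b-j}. $$
This is a hook Schur function if $a\ge0$, and it equals
$\pm\delta_{a+b,-1}$ if $a<0$. The matrix $[s_{(\lambda_i-i\mid b)}]$,
with $1\le i\le t$ and $0\le b<t$, is the product of $\jtl$ and a
triangular matrix with diagonal entries $\pm1$. Each of its rows with
$i>d$ has a single nonzero entry $\pm1$, and these entries occupy the
columns $b\notin B$. So $\jtl$ is equivalent to the direct sum of an
identity matrix and $[s_{(a\mid b)}]_{a\in A,\,b\in B}$. By Giambelli's
formula, the $k\times k$ minors of the latter are the
$s_{(A'\mid B')}$, up to sign.

The invariant ideals of $\varphi\jtl$ are therefore $R$, repeated $t-d$
times, followed by the ideals $\fd_k\fd_{k-1}^{-1}$. By
Theorem~\ref{thm1} the cokernel is $\bigoplus_iG_i/\fa_iG_i$ for some
lines $G_i$. The determinant is a product of linear factors by
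\eqref{eq:stanley}. Hence every prime $\fP_f\supseteq\fa_i$ has
$R/\fP_f=\zz$, and Lemma~\ref{lem:pic}(a) gives
$G_i/\fa_iG_i\cong R/\fa_i$. This proves (a). Parts (b) and (c) follow
from Theorems~\ref{thm2} and~\ref{thm3}.
\end{proof}

\section{A $q$-analogue}

Following \cite[\S3]{stanley}, let $M_\lambda(y)$ be the matrix
obtained from $\jtl$ by the substitution
$$ h_k\mapsto\prod_{i=1}^k\frac{1-q^{i-1}y}{1-q^i}. $$
Its value at $y=q^n$ is $\jtl(1,q,\dots,q^{n-1})$. Theorem~\ref{thm2}
requires $M(a)$ to be integral only at the points $a$ where it is
applied, so it gives the following result at once.

\begin{thm}
Let $D=\zz$ with $q$ an integer, $|q|\ge2$, or let
$D=\mathbb{F}_p[q]$ with $q$ an indeterminate. There are invertible
matrices $P,Q$ over $K[y]$ that bring $M_\lambda(y)$ to SNF over
$K[y]$, and whose normalizations at $y=q^n$ bring
$\jtl(1,q,\dots,q^{n-1})$ to SNF over $D$ for every $n\ge0$.
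\end{thm}

The ring $\qq[q]$ has infinite residue fields. By the converse half of
Theorem~\ref{thm2}, the general statement (b) of that theorem is false
for it. Any such result for $M_\lambda(y)$ over $\qq[q]$ would
therefore have to use special features of the Jacobi-Trudi matrix or of
the points $q^n$.

\end{document}
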